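\documentclass[reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{\varphi}

\title{\textsc{\textbf{A short proof of the spectral dichotomy for
quasiperiodic cocycles in $\T^{d}\times SU(2)$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of N. Karaliolios states that a cocycle in $\T^{d}\times SU(2)$ over a
Diophantine rotation, if close to a constant, either is measurably reducible or
has purely continuous spectrum in the orthogonal complement of $L^{2}(\T^{d})$.
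We give a short, self-contained proof, the K.A.M. scheme included. Both
alternatives are read off one sequence of numbers, the sizes of the largest
Fourier coefficients of the K.A.M. conjugations. The proof is written for every
$d$ and uses finitely many derivatives of the cocycle.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

The local theory of quasiperiodic cocycles in compact groups was built by
R. Krikorian \cite{Kr99} and H. Eliasson \cite{El02}, and developed by
N. Karaliolios in \cite{KaMem}, \cite{KaRig} and \cite{KaInv}. The purpose of
this note is to give a simpler proof of the main theorem of \cite{KaSpec}, which
describes the spectrum of these systems when the group is $G=SU(2)$. We write
$g=su(2)$. The other terms are defined in \S\ref{sec notation}.

\begin{thm}[\cite{KaSpec}]\label{thm main}
Let $\a\in DC(\gamma,\tau)\subset\T^{d}$ and $s_{0}=\lfloor16\tau\rfloor+d+1$.
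There is $\e=\e(d,\gamma,\tau)>0$ with the following property. If $A\in G$, and
$F\in C^{s_{0}}(\T^{d},g)$ satisfies $\|F\|_{0}<\e$ and $\|F\|_{s_{0}}<1$, then
exactly one of the following holds for the cocycle $(\a,Ae^{F(\cdot)})$.
\begin{enumerate}
\item It is measurably reducible, and has pure point spectrum.
\item Its Koopman operator has purely continuous spectrum in the orthogonal
complement of $L^{2}(\T^{d})$ in $L^{2}(\T^{d}\times G)$, and it is weak mixing
in the fibers.
\end{enumerate}
In both cases the cocycle is rigid. In particular it is not strong mixing, not
even in the fibers.
\end{thm}

The cocycles of \cite{KaSpec} are $C^{\infty}$, an assumption that we will not
need. That article also classifies conjugacy classes and considers rigidity in
the $C^{\infty}$ topology. These matters lie outside its main theorem, and we do
not treat them.

The original argument (we refer to the first arXiv version) is the only one that
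we know of. It takes from earlier work the convergence of the K.A.M. scheme in
every $C^{s}$ norm, the K.A.M. normal form, and the theorem of \cite{KaInv} that
constructs an $L^{2}$ conjugation when certain angles are square summable. When
they are not, an eigenfunction is followed through consecutive resonances, and
the constraints that it inherits from them are compared by means of Legendre
polynomials.

We proceed as follows. The scheme provides lacunary products $P_{n}$ of unitary
trigonometric polynomials, which almost conjugate the cocycle to constants. Let
$\mu_{m}(P_{n})$ be the size of the largest Fourier coefficient of a column of
$P_{n}$ in the irreducible representation of dimension $m+1$.
\begin{enumerate}
\item If $\mu_{1}(P_{n})\not\to0$, a weak limit of columns of $P_{n}$,
multiplied by characters, reduces the cocycle (lemma \ref{lem red}).
\item If $\liminf\mu_{m}(P_{n})=0$, the corresponding representation carries no
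eigenfunction (lemma \ref{lem cont}).
\item If $\mu_{1}(P_{n})\to0$, then $\liminf\mu_{m}(P_{n})=0$ for every $m\geq1$
(lemma \ref{lem comp}).
\end{enumerate}
Weak compactness thus replaces the construction of a convergent sequence of
conjugations. An eigenfunction is examined at one scale at a time, and neither
its eigenvalue nor its weights have to be identified. Finally, these three steps
use only a fixed polynomial rate of almost reducibility in the $C^{0}$ norm. We
obtain it from a scheme which controls a single norm, and which is short enough
to be given in full.

Several ideas are borrowed. The elimination of resonances by conjugations far
from the identity follows \cite{El92}, \cite{El02} and \cite{Kr99}. Collecting
the small conjugations into one, as in proposition \ref{prop nf}, is the normal
form of \cite{KaInv}, and the square summability condition that we recover is
that of \cite{KaInv} and \cite{KaSpec}. Rigidity is deduced from almost
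reducibility in \cite{KaSpec} too. Conjugating in a unitary group in order to
preserve the period, and locating the Fourier modes of a measurable solution in
the K.A.M. coordinates, are devices found in \cite{KaRig}; see also \cite{HY09}.
Weighted Fourier norms are standard in K.A.M. theory, see \cite{Po} and
\cite{BCL}. The recursion in lemma \ref{lem comp} is a matrix form of the usual
calculation of the coefficients of a Riesz product. Related lacunary products in
$SU(1,1)$ are studied in \cite{Ru}. No result of these papers is used below.

\section{Notation and definitions}\label{sec notation}

We write $\T^{d}=\R^{d}/\Z^{d}$, $\ee(t)=e^{2i\pi t}$, and $|l|=\max|l_{j}|$ for
$l\in\Z^{d}$. The constants in $\lesssim$ and $O(\cdot)$ depend only on
$d,\gamma,\tau$, and also on $m$ when the representation $\pi_{m}$ is involved.

\subsection{The groups $SU(2)$ and $U(2)$}

Complex vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm,
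both denoted by $|\cdot|$. Let $\pi_{m}$ be the unitary representation
$D\mapsto D^{\otimes m}$ of $U(2)$ on the space
$V_{m}\subset(\C^{2})^{\otimes m}$ of symmetric tensors. Its entries are
polynomials of degree $m$ in those of $D$. The normalized symmetrizations of the
canonical tensors form an orthonormal basis $f_{0},\dots,f_{m}$ of $V_{m}$, with
\[
\pi_{m}(\diag(c_{1},c_{2}))f_{p}=c_{1}^{p}c_{2}^{m-p}f_{p}.
\]
By the Peter--Weyl theorem (\cite{Fo}, chapter 5), the functions
$S\mapsto\langle\pi_{m}(S)f_{q},f_{p}\rangle$, for $m\geq0$ and $0\leq p,q\leq m$,
form an orthogonal basis of $L^{2}(G)$.

For $D\in U(2)$ we put
\[
\theta(D)=|D_{11}D_{12}|,\qquad
\nu_{m}(D)=\max_{p,q}|\langle\pi_{m}(D)f_{q},f_{p}\rangle|.
\]

\begin{lem}\label{lem entries}
For $D\in U(2)$, $\theta=\theta(D)$ and $m\geq1$,
\[
\nu_{1}(D)^{2}\geq1-2\theta^{2}\geq\tfrac12,\qquad
\nu_{m}(D)^{2}\leq1-\theta^{2}/m^{2}.
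\]
\end{lem}

\begin{proof}
In both rows of $D$, the squared moduli of the entries are $t$ and $1-t$, in some
order, with $t\leq1/2$. Then $\nu_{1}(D)^{2}=1-t$, and $\theta^{2}=t(1-t)$ lies
between $t/2$ and $1/4$. This proves the first assertion.

The derived representation $d\pi_{m}(X)$ is the sum of the actions of the matrix
$X$ on each of the $m$ factors. Let $J=d\pi_{m}(\diag(1,0))$, so that
$Jf_{p}=pf_{p}$. The off-diagonal entries of $X=D^{*}\diag(1,0)D$ have modulus
$\theta$. Hence the entries $(q,q+1)$ and $(q+1,q)$ of
$d\pi_{m}(X)=\pi_{m}(D)^{*}J\pi_{m}(D)$ have modulus
$\theta\sqrt{(q+1)(m-q)}\geq\theta$, for $0\leq q<m$. Every column contains one
of these entries. Therefore, for all $p$ and $q$,
\[
\theta^{2}\leq|(d\pi_{m}(X)-p)f_{q}|^{2}=|(J-p)\pi_{m}(D)f_{q}|^{2}
\leq m^{2}\big(1-|\langle\pi_{m}(D)f_{q},f_{p}\rangle|^{2}\big).\qedhere
\]
\end{proof}

\subsection{Functional spaces}

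The $C^{s}$ norm is denoted by $\|\cdot\|_{s}$, and Hilbert space and operator
norms by $\|\cdot\|$. We write $\hat F(l)=\int F(x)\ee(-l\cdot x)\,dx$, and
$T_{M}F$ for the part of the Fourier series with $|l|\leq M$. The degree of a
trigonometric polynomial is the largest $|l|$ occurring in it.

For a matrix-valued $F$ and $N\geq1$, let
\[
[F]_{N}=\sum_{l\in\Z^{d}}\big(1+|l|/N\big)^{16\tau}|\hat F(l)|.
\]
This norm dominates $\|F\|_{0}$ and is non-increasing in $N$. It is invariant
under translations and under multiplication by constant unitary matrices. It is
submultiplicative, because the weight is. If $|l|>M\geq N$, then
$1+|l|/M\leq(2N/M)(1+|l|/N)$, whence
\begin{equation}\label{eq tail}
[F-T_{M}F]_{M}\leq(2N/M)^{16\tau}[F]_{N}.
\end{equation}
If $X_{1},\dots,X_{4}$ take values in $g$ and $\rho=\sum[X_{j}]_{M}$ is less than
a suitable absolute constant, the power series of $\exp$ and $\log$ give a
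$g$-valued $X$ such that
\begin{equation}\label{eq log}
e^{X_{1}}e^{X_{2}}e^{X_{3}}e^{X_{4}}=e^{X},\qquad
\big[X-\textstyle\sum X_{j}\big]_{M}\lesssim\rho^{2}.
\end{equation}

\subsection{Arithmetics}

We say that $\a\in DC(\gamma,\tau)$ if
$\operatorname{dist}(l\cdot\a,\Z)\geq\gamma^{-1}|l|^{-\tau}$ for all
$l\in\Z^{d}\setminus\{0\}$. By Dirichlet's principle this forces $\tau\geq d$.
The points $\ee(l\cdot\a)$, $|l|\leq M$, are then at mutual distances at least
$4\gamma^{-1}(2M)^{-\tau}$. Consequently, if $M$ is large in terms of $\gamma$
and $\tau$,
\begin{equation}\label{eq sep}
\#\{l:\ |l|\leq M,\ |\ee(l\cdot\a)-\zeta|<M^{-2\tau}\}\leq1
\qquad\text{for every }\zeta\in\C.
\end{equation}

\subsection{Cocycles in $\T^{d}\times SU(2)$}

\subsubsection{Dynamics, conjugation and reducibility}

Given a continuous $A(\cdot):\T^{d}\to G$, the cocycle $(\a,A(\cdot))$ is the map
$(x,S)\mapsto(x+\a,A(x)S)$ of $\T^{d}\times G$. It preserves the Haar measure,
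and its Koopman operator is $Uh=h\circ(\a,A(\cdot))$. It is \textit{strong mixing
in the fibers} if $|\langle U^{j}h,h\rangle|\to0$ for every
$h\perp L^{2}(\T^{d})$, and \textit{weak mixing in the fibers} if this holds in
the Ces\`aro sense. By Wiener's lemma, the latter is equivalent to the absence of
eigenfunctions in $L^{2}(\T^{d})^{\perp}$, that is, to continuity of the spectrum
there. The cocycle is \textit{rigid} if its iterates converge uniformly to the
identity along some sequence $r_{n}\to\infty$. In that case
$\langle U^{r_{n}}h,h\rangle\to\|h\|^{2}$ for every $h\in L^{2}$, which excludes
strong mixing, both in the usual sense and in the fibers.

A mapping $B:\T^{d}\to G$ \textit{conjugates} $(\a,A(\cdot))$ to
$(\a,B(\cdot+\a)^{*}A(\cdot)B(\cdot))$. If $B$ is measurable, the change of
variables $(x,S)\mapsto(x,B(x)S)$ induces a unitary equivalence of the Koopman
operators which fixes $L^{2}(\T^{d})$. A cocycle is \textit{measurably reducible}
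if it is measurably conjugate to a constant one.

\subsubsection{The K.A.M. scheme and the normal form}

\textbf{Local conjugation}. We allow the constants and the intermediate
conjugations to take values in $U(2)$. Resonances can then be removed by the
$\Z^{d}$-periodic mappings
\[
E_{k}(x)=\diag(\ee(k\cdot x),1),\qquad k\in\Z^{d}.
\]
For $C\in U(2)$, let $\gap(C)$ be the distance between its two eigenvalues. It
equals $\sqrt2\operatorname{dist}(C,\C\,\Id)$, so it is a Lipschitz function of
$C$.

\begin{lem}\label{lem step}
There is $N_{0}=N_{0}(d,\gamma,\tau)\geq4$ such that the following holds for
$N\geq N_{0}$ and $M=N^{3/2}$. Let $C=\diag(c_{1},c_{2})\in U(2)$, and let
$F:\T^{d}\to g$ satisfy $[F]_{N}\leq N^{-14\tau}$. Let $k\in\Z^{d}$ be the
solution of
\begin{equation}\label{eq res}
|k|\leq M,\qquad|c_{1}-\ee(k\cdot\a)c_{2}|<M^{-2\tau}=N^{-3\tau}
\end{equation}
if there is one, and $k=0$ otherwise. Then there exist $Y,F_{+}:\T^{d}\to g$ and
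$D,C_{+}\in U(2)$, with $C_{+}$ diagonal, such that $H=e^{Y}E_{k}D$ satisfies
\[
H(\cdot+\a)^{*}\,Ce^{F}H=C_{+}e^{F_{+}},\qquad
\|Y\|_{0}\leq N^{-11\tau},\qquad[F_{+}]_{M}\leq M^{-14\tau},
\]
and
\begin{equation}\label{eq gap}
\gap(C_{+})\leq|c_{1}-\ee(k\cdot\a)c_{2}|+O(N^{-14\tau}).
\end{equation}
\end{lem}

\begin{proof}
We take $N_{0}$ large enough for \eqref{eq sep} to apply, so that $k$ is well
defined. Set aside the following $g$-valued part of $T_{M}F$:
\[
R(x)=\begin{pmatrix}
\hat F_{11}(0)&\hat F_{12}(k)\,\ee(k\cdot x)\\
\hat F_{21}(-k)\,\ee(-k\cdot x)&\hat F_{22}(0)
\end{pmatrix}=E_{k}(x)R(0)E_{k}(x)^{*}.
\]
It satisfies $[R]_{M}\leq[F]_{M}\leq N^{-14\tau}$. Consider the equation
\[
C^{*}Y(\cdot+\a)C-Y=T_{M}F-R.
\]
Its left side multiplies $\hat Y_{ij}(l)$ by $\bar c_{i}c_{j}\ee(l\cdot\a)-1$.
For $|l|\leq M$, \eqref{eq sep} shows that this factor has modulus at least
$N^{-3\tau}$, except possibly for the four coefficients retained in $R$. We
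define $\hat Y_{ij}(l)$ to be $0$ for these four and for $|l|>M$, and obtain the
others by division. The relations $\hat F_{ji}(-l)=-\overline{\hat F_{ij}(l)}$
and $\operatorname{tr}\hat F(l)=0$ pass to $Y$, which is therefore $g$-valued,
and $[Y]_{M}\leq N^{3\tau}[F]_{M}\leq N^{-11\tau}$.

Define $F'$ by applying \eqref{eq log} to
\[
e^{F'}=e^{-R}\,e^{-C^{*}Y(\cdot+\a)C}\,e^{F}\,e^{Y}.
\]
The four exponents add up to $F-T_{M}F$. Hence, by \eqref{eq tail},
\[
[F']_{M}\lesssim(N/M)^{16\tau}N^{-14\tau}+(N^{-11\tau})^{2}=2N^{-22\tau}.
\]
By construction $e^{-Y(\cdot+\a)}Ce^{F}e^{Y}=Ce^{R}e^{F'}$. Since $E_{k}$
commutes with $C$,
\[
E_{k}(\cdot+\a)^{*}\,Ce^{R}e^{F'}E_{k}
=\big(E_{k}(\a)^{*}Ce^{R(0)}\big)\,e^{E_{k}^{*}F'E_{k}}.
\]
Write the constant in parentheses as $DC_{+}D^{*}$, with $D$ unitary and $C_{+}$
diagonal, and put $F_{+}=D^{*}E_{k}^{*}F'E_{k}D$. This gives the conjugation
equation. It also gives \eqref{eq gap}, because $|R(0)|\leq N^{-14\tau}$.
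Finally, $|k|\leq M$ implies $[E_{\pm k}]_{M}\lesssim1$, so that
$[F_{+}]_{M}\lesssim N^{-22\tau}$. For large $N_{0}$ we get
$[F_{+}]_{M}\leq N^{-21\tau}=M^{-14\tau}$.
\end{proof}

\textbf{The normal form}. Let $N_{n+1}=N_{n}^{3/2}$. As $N_{n+1}\geq2N_{n}$, we
have $\sum_{j\leq n}N_{j}\leq2N_{n}$, and
$\sum_{j\geq n}N_{j}^{-a}\leq2N_{n}^{-a}$ for $a\geq1$.

\begin{prop}\label{prop nf}
If $\e=\e(d,\gamma,\tau)$ is small enough, the cocycle of theorem \ref{thm main}
is conjugate, by a continuous $Z:\T^{d}\to G$, to a cocycle $(\a,\tilde A(\cdot))$
of the following kind. There are diagonal matrices $C_{n}\in U(2)$ and products
\[
P_{n}=E_{k_{0}}D_{0}\,E_{k_{1}}D_{1}\cdots E_{k_{n-1}}D_{n-1},\qquad
D_{j}\in U(2),\quad|k_{j}|\leq N_{j+1},
\]
of degree at most $2N_{n}$, such that
\begin{equation}\label{eq approx}
\|\tilde A-P_{n}(\cdot+\a)C_{n}P_{n}^{*}\|_{0}\lesssim N_{n}^{-11\tau}.
\end{equation}
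Moreover, if the steps $n_{1}<n_{2}<\cdots$ at which $k_{n}\neq0$ are infinite in
number, then
\begin{equation}\label{eq lac}
\deg P_{n_{i}}\,/\,|k_{n_{i}}|\longrightarrow0.
\end{equation}
\end{prop}

\begin{proof}
After a constant conjugation in $G$, we may suppose that $C_{0}=A$ is diagonal.
We have $|\hat F(l)|\lesssim\min(\e,(1+|l|)^{-s_{0}})$ and $s_{0}>16\tau+d$. By
dominated convergence, $F_{0}=F$ satisfies $[F_{0}]_{N_{0}}\leq N_{0}^{-14\tau}$
once $\e$ is small in terms of $d,\gamma,\tau$. Lemma \ref{lem step} can then be
applied at the scales $N_{0},N_{1},\dots$ in turn. With $B_{0}=\Id$ and
$B_{n+1}=B_{n}e^{Y_{n}}E_{k_{n}}D_{n}$, it gives
\[
Ae^{F}=B_{n}(\cdot+\a)\,C_{n}e^{F_{n}}B_{n}^{*},\qquad
\|F_{n}\|_{0}\leq N_{n}^{-14\tau},\qquad\|Y_{n}\|_{0}\leq N_{n}^{-11\tau}.
\]
The mappings $Z_{n}=B_{n}P_{n}^{*}$ satisfy $Z_{0}=\Id$ and
$Z_{n+1}=Z_{n}\cdot P_{n}e^{Y_{n}}P_{n}^{*}$. They are therefore $G$-valued, and
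converge uniformly to some $Z$, with $\|Z-Z_{n}\|_{0}\lesssim N_{n}^{-11\tau}$.
Substituting $B_{n}=Z_{n}P_{n}$ above, we obtain \eqref{eq approx} for
$\tilde A=Z(\cdot+\a)^{*}Ae^{F}Z$.

Now let $n=n_{i}$ and $n'=n_{i+1}$. Inequality \eqref{eq res} holds at both of
these steps, and $k_{j}=0$ for $n<j<n'$. Applying \eqref{eq gap} at the steps
$n,\dots,n'-1$, we get
\[
\gap(C_{n'})\leq N_{n}^{-3\tau}+\sum_{j\geq n}O(N_{j}^{-14\tau})
\lesssim N_{n}^{-3\tau},
\]
and so
\[
|\ee(k_{n'}\cdot\a)-1|\leq\gap(C_{n'})+N_{n'}^{-3\tau}
\lesssim N_{n}^{-3\tau}=N_{n+1}^{-2\tau}.
\]
The Diophantine condition yields $|k_{n'}|\gtrsim N_{n+1}^{2}$, while
$\deg P_{n'}=\deg P_{n+1}\leq2N_{n+1}$. This proves \eqref{eq lac}.
\end{proof}

\section{Proof of the dichotomy}

We fix $\e$ as in proposition \ref{prop nf} and work with $(\a,\tilde A(\cdot))$.
For $m\geq1$, define a unitary operator $W$ on $L^{2}(\T^{d},V_{m})$ by
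\[
(Wv)(x+\a)=\pi_{m}(\tilde A(x))\,v(x).
\]
Define $W_{n}$ in the same way, with $P_{n}(\cdot+\a)C_{n}P_{n}^{*}$ in place of
$\tilde A$. By \eqref{eq approx},
\begin{equation}\label{eq W}
\|W-W_{n}\|\lesssim N_{n}^{-11\tau}.
\end{equation}
Since multiplication by $\pi_{m}(P_{n})$ is unitary, the functions
\[
\f_{n,l,p}(x)=\ee(-l\cdot x)\,\pi_{m}(P_{n}(x))f_{p},\qquad
l\in\Z^{d},\ 0\leq p\leq m,
\]
form an orthonormal basis for each $n$. If $\pi_{m}(C_{n})f_{p}=\chi_{n,p}f_{p}$,
then
\[
W_{n}\f_{n,l,p}=\chi_{n,p}\,\ee(l\cdot\a)\,\f_{n,l,p}.
\]
The quantity announced in the introduction is
\[
\mu_{m}(P_{n})=\max_{l,p}\Big|\int_{\T^{d}}\f_{n,l,p}\Big|>0,
\]
the largest norm of a Fourier coefficient of one of the columns
$\pi_{m}(P_{n})f_{p}$.

\begin{lem}\label{lem red}
If $\mu_{1}(P_{n})\not\to0$, the cocycle is measurably conjugate to a diagonal
constant.
\end{lem}

\begin{proof}
Take $m=1$. For some $c>0$ and infinitely many $n$, there is a unit vector
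$\psi_{n}\in L^{2}(\T^{d},\C^{2})$ with $W_{n}\psi_{n}=\lambda_{n}\psi_{n}$ and
$|\int\psi_{n}|\geq c$. Along a subsequence, $\lambda_{n}\to\lambda$ and
$\psi_{n}\to\psi$ weakly. Then $|\int\psi|\geq c$, so $\psi\neq0$, and
\eqref{eq W} gives $W\psi=\lambda\psi$. In other words,
\[
\tilde A(x)\psi(x)=\lambda\psi(x+\a)\quad\text{a.e.}
\]
The function $|\psi|$ is invariant under the ergodic rotation by $\a$, so we may
normalize it to be $1$ a.e. Let $B(x)$ be the unique element of $G$ whose first
column is $\psi(x)$. Then $B(x+\a)^{*}\tilde A(x)B(x)$ belongs to $G$ and has
first column $(\lambda,0)$. It is therefore $\diag(\lambda,\bar\lambda)$.
\end{proof}

\begin{lem}\label{lem cont}
If $\liminf_{n}\mu_{m}(P_{n})=0$, then $W$ has no eigenvector in
$L^{2}(\T^{d},V_{m})$.
\end{lem}

\begin{proof}
Suppose that $Wv=\lambda v$ and $\|v\|=1$. Let $Q_{n}$ be the orthogonal
projection onto the closed span of those $\f_{n,l,p}$ for which
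\begin{equation}\label{eq window}
|\chi_{n,p}\,\ee(l\cdot\a)-\lambda|<N_{n+1}^{-2\tau}=N_{n}^{-3\tau}.
\end{equation}
By \eqref{eq W},
\[
\|v-Q_{n}v\|\leq N_{n}^{3\tau}\|(W_{n}-\lambda)v\|\lesssim N_{n}^{-8\tau}.
\]
Fix $w(x)=\ee(j\cdot x)f_{q}$, with $j\in\Z^{d}$ and $0\leq q\leq m$. The scalar
product $\langle\f_{n,l,p},w\rangle$ is a coordinate of the Fourier coefficient
of $\pi_{m}(P_{n})f_{p}$ at $l+j$. Its modulus is thus at most $\mu_{m}(P_{n})$,
and it vanishes unless $|l|\leq2mN_{n}+|j|$. For large $n$ this bound is less
than $N_{n+1}$. By \eqref{eq sep}, for each $p$ at most one $l$ in this range
satisfies \eqref{eq window}. Hence $Q_{n}w$ has at most $m+1$ non-zero
coordinates in our basis, and
\[
|\langle v,w\rangle|\leq\|v-Q_{n}v\|+\|Q_{n}w\|
\leq O(N_{n}^{-8\tau})+\sqrt{m+1}\,\mu_{m}(P_{n}).
\]
Taking the lower limit, we find that every Fourier coefficient of $v$ vanishes, a
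contradiction.
\end{proof}

\begin{lem}\label{lem comp}
If $\mu_{1}(P_{n})\to0$, then $\liminf_{n}\mu_{m}(P_{n})=0$ for every $m\geq1$.
\end{lem}

\begin{proof}
Parseval's identity gives $\mu_{1}(P_{n})^{2}(2\deg P_{n}+1)^{d}\geq1$. The
degrees are thus unbounded, and there are infinitely many steps $n_{i}$. We have
$P_{n_{i+1}}=P_{n_{i}}E_{k_{n_{i}}}K_{i}$, where
$K_{i}=D_{n_{i}}\cdots D_{n_{i+1}-1}$ is constant. Consequently,
\[
\pi_{m}(P_{n_{i+1}}(x))f_{q}=\sum_{p=0}^{m}
\langle\pi_{m}(K_{i})f_{q},f_{p}\rangle\;
\ee(p\,k_{n_{i}}\cdot x)\;\pi_{m}(P_{n_{i}}(x))f_{p}.
\]
The frequencies of the $p$-th term lie within $m\deg P_{n_{i}}$ of $pk_{n_{i}}$.
By \eqref{eq lac}, for $i$ large in terms of $m$, no two terms have a frequency
in common. Each Fourier coefficient of the sum then comes from a single term, so
that
\begin{equation}\label{eq rec}
\mu_{m}(P_{n_{i+1}})\leq\nu_{m}(K_{i})\,\mu_{m}(P_{n_{i}}).
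\end{equation}
For $m=1$ equality holds, because each row of $K_{i}$ has an entry of modulus
$\nu_{1}(K_{i})$.

The hypothesis now gives $\prod_{i}\nu_{1}(K_{i})=0$. By the first assertion of
lemma \ref{lem entries}, $\sum_{i}\theta(K_{i})^{2}=\infty$. The second assertion
and \eqref{eq rec} then imply that $\mu_{m}(P_{n_{i}})\to0$.
\end{proof}

\begin{proof}[Proof of the dichotomy in theorem \ref{thm main}]
If $\mu_{1}(P_{n})\not\to0$, lemma \ref{lem red} conjugates the cocycle to a
diagonal constant. For the latter, the functions
$\ee(l\cdot x)\langle\pi_{m}(S)f_{q},f_{p}\rangle$ form an orthogonal basis of
eigenfunctions, and the first alternative holds.

Suppose that $\mu_{1}(P_{n})\to0$, and let $h\perp L^{2}(\T^{d})$ satisfy
$h(x+\a,\tilde A(x)S)=\lambda h(x,S)$, with $|\lambda|=1$. Put
$h_{m}(x)=\int_{G}h(x,S)\pi_{m}(S)\,dS$. Then $h_{0}=0$, and invariance of the
Haar measure gives
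\[
h_{m}(x+\a)=\lambda\,\pi_{m}(\tilde A(x))\,h_{m}(x).
\]
For $m\geq1$, each column $v$ of $h_{m}$ thus satisfies $Wv=\bar\lambda v$, and
vanishes by lemmas \ref{lem comp} and \ref{lem cont}. By the Peter--Weyl theorem
$h=0$, and the second alternative holds. The two exclude each other, since
$L^{2}(\T^{d})^{\perp}\neq\{0\}$.
\end{proof}

We remark that the argument also tells which case occurs. If
$\sum\theta(K_{i})^{2}$ has finitely many terms or converges, the proof of lemma
\ref{lem comp} shows that $\mu_{1}(P_{n})\not\to0$. If it diverges, it shows that
$\mu_{m}(P_{n_{i}})\to0$ for all $m\geq1$. Measurable reducibility is therefore
equivalent to $\sum\theta(K_{i})^{2}<\infty$, which is the form taken in our
scheme by the criterion of \cite{KaInv} and \cite{KaSpec}.

\bigskip

The following proposition completes the proof of theorem \ref{thm main}.

\begin{prop}
The cocycle $(\a,Ae^{F(\cdot)})$ is rigid.
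\end{prop}

\begin{proof}
Apply Dirichlet's principle to the $d$ coordinates of $\a$ and to the arguments
of the two eigenvalues of $C_{n}$. Since $\tau\geq d\geq1$, it gives an integer
$r_{n}$ with
\[
1\leq r_{n}\leq\lceil N_{n+1}\rceil^{d+2}\lesssim N_{n}^{5\tau},\qquad
\operatorname{dist}(r_{n}\a,\Z^{d})+|C_{n}^{r_{n}}-\Id|\lesssim N_{n+1}^{-1}.
\]
The Lipschitz constant of $P_{n}$ is $O(\sum_{j<n}|k_{j}|)=O(N_{n})$. In a product
of unitary matrices the errors at most add up, so \eqref{eq approx} yields,
uniformly in $x$,
\begin{align*}
\tilde A(x+(r_{n}-1)\a)\cdots\tilde A(x)
&=P_{n}(x+r_{n}\a)\,C_{n}^{r_{n}}P_{n}(x)^{*}+O(r_{n}N_{n}^{-11\tau})\\
&=\Id+O(N_{n}^{-1/2}).
\end{align*}
Thus $(\a,\tilde A(\cdot))^{r_{n}}$ converges uniformly to the identity. Since $Z$
is uniformly continuous, so does $(\a,Ae^{F(\cdot)})^{r_{n}}$. Finally,
$r_{n}\to\infty$, because $r_{n}\a\to0$ and $\a$ has infinite order in $\T^{d}$.
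\end{proof}

\end{document}
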